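\documentclass[12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Plurigenera via the maximum principle]{A maximum principle proof of the invariance of plurigenera for K\"ahler families with nef canonical bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth proper family over the disk, with K\"ahler total space, whose fibers have nef canonical bundles. We give a short proof of the recent theorem that pluricanonical forms extend from each fiber to the total space, so that the plurigenera are constant. The uniform Monge--Amp\`ere estimate on which the earlier proofs rest is replaced by one application of the maximum principle.
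\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the following conjecture of Siu \cite{Siu02}, stated here for a K\"ahler total space. We write $\Delta$ for the unit disk, $X_t$ for the fiber over $t\in\Delta$, and $P_m(X_t)=\dim H^0(X_t,mK_{X_t})$.

\begin{conj}\label{conj:siu}
If $X$ is a K\"ahler manifold and $p:X\to\Delta$ is a proper holomorphic submersion, then each of the functions $t\mapsto P_m(X_t)$, $m\geq1$, is constant.
\end{conj}

For projective families this is a theorem of Siu \cite{Siu98,Siu02}, whose argument was shortened by P\u aun \cite{Pau07}. In the K\"ahler setting, Levine \cite{Lev83} and Cao--P\u aun \cite{CP20} extended pluricanonical forms under conditions on their zero divisors.

The case of nef canonical bundles was settled in 2026 by Deng--Ning--Wang--Zhou \cite{DNWZ}, by P\u aun in lectures reported in \cite{DNWZ,LPWZ}, and by Chen--Rao--Wang \cite{CRW}. Li--P\u aun--Wang--Zhou \cite{LPWZ} then proved Conjecture \ref{conj:siu} in general, using the K\"ahler minimal model program. Logarithmic versions are due to Liu--Wan \cite{LW} and Hu--Liu \cite{HL}.

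The written proofs of the nef case that we know are those of \cite{DNWZ}, \cite{CRW}, \cite[\S2.2]{LPWZ} and \cite[\S\S2--3]{LW}. Each depends on an $L^\infty$ estimate which compares a Monge--Amp\`ere potential with the extremal envelope of its class, uniformly as the volume of the class collapses. That estimate is either quoted from \cite{DGG,GL25} or derived by the capacity method of \cite{BEGZ}. We show that it is not needed, and so obtain a simpler proof of the main theorem of \cite{DNWZ}.

\begin{thm}[=Theorem \ref{thm:main}]
In the situation of Conjecture \ref{conj:siu}, suppose that all the bundles $K_{X_t}$ are nef. Then the restriction map
\[
H^0(X,mK_X)\longrightarrow H^0(X_{t_0},mK_{X_{t_0}})
\]
is onto for all $m\geq1$ and $t_0\in\Delta$, and $t\mapsto P_m(X_t)$ is constant.
\end{thm}

Apart from textbook facts, we quote three results, all of which also underlie the earlier proofs:
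\begin{itemize}
\item the Aubin--Yau theorem, for smooth data in a K\"ahler class;
\item the positivity of Tian's $\alpha$-invariant, on a single compact manifold;
\item the Ohsawa--Takegoshi theorem on K\"ahler manifolds.
\end{itemize}
No capacity, extremal envelope or weak Monge--Amp\`ere operator appears. We also need neither a Skoda estimate in families nor the coherence of direct images.

Here is the strategy. As in the papers above, we solve a twisted K\"ahler--Einstein equation on each fiber, in the class $\alpha=2\pi c_1(K_{X_t})+\eta[\omega_t]$ with $\omega$ a K\"ahler form on $X$. We then let $\eta\to0$ and use the limit as a weight in the extension theorem. The difficulty is to bound $\int_{X_t}|s|^2e^{-(m-1)u_\alpha}$ independently of $\eta$, where $u_\alpha$ is the normalized solution and $s$ is the form to be extended. For this we solve the same equation in the small class $\eps\alpha$, with $\eps$ fixed. However small the volume of $\alpha$ is, the ratio of the two volumes is $\eps^n$, where $n=\dim X_t$. The maximum principle therefore gives, when $|s|\leq1$,
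\[
u_\alpha\ \geq\ u_{\eps\alpha}+\tfrac1m\log|s|^2+n\log\eps .
\]
Since the class $\eps\alpha$ is small, Tian's inequality bounds $\int e^{-(m-1)u_{\eps\alpha}}$, and this is all we need.

The contribution of this note is the comparison just described (Lemma \ref{lem:compare}) and its use in place of the $L^\infty$ estimate. It has well-known antecedents. Auxiliary Monge--Amp\`ere equations are combined with the $\alpha$-invariant by Chen--Cheng \cite{CC} and Guo--Phong--Tong \cite{GPT}, and in nef classes by Guo--Phong--Tong--Wang \cite{GPTW}. Convex combinations serve as barriers in \cite{BEGZ,GL23}, and the use of $\log|s|^2$ in the maximum principle goes back to Tsuji \cite{Tsu88}. The positivity statement we need (Lemma \ref{lem:positive}) is due to Schumacher \cite{Sch12} and P\u aun \cite{Pau17}; we prove it by their argument, carried out at a single point. The normalization and the passage to the limit follow \cite[\S2.2]{LPWZ}.

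\section{Preparations}

We put $\ddc=\sqrt{-1}\,\partial\bar\partial$. In this section we fix terminology and state the three quoted theorems.

\subsection{Quasi-psh functions}

\begin{defn}
Let $\alpha$ be a smooth closed real $(1,1)$-form. A function $v$ is \emph{$\alpha$-psh} if it is locally the sum of a smooth function and a psh function not identically $-\infty$, and $\alpha+\ddc v\geq0$. On a compact K\"ahler manifold $(Y,\omega)$, the class $[\alpha]$ is \emph{K\"ahler} if $\alpha+\ddc f>0$ for some smooth $f$, and \emph{nef} if $[\alpha+\eta\omega]$ is K\"ahler for all $\eta>0$.
\end{defn}

Recall two basic facts \cite[Ch.~I, \S5]{Dem}. If a family of $\alpha$-psh functions is locally uniformly bounded above, the upper semicontinuous regularization $(\sup v)^*$ of its supremum is $\alpha$-psh. On a connected manifold, a decreasing limit of $\alpha$-psh functions is $\alpha$-psh or identically $-\infty$.

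In the next two theorems, $(Y,\omega)$ is a compact connected K\"ahler manifold of dimension $n\geq1$ with $\int_Y\omega^n=1$.

\begin{thm}[{\cite[Proposition 2.1]{Tia87}}]\label{thm:tian}
There are constants $a,C>0$ such that
\[
\int_Ye^{-a(v-\max v)}\,\omega^n\leq C
\]
for every smooth $\omega$-psh function $v$ on $Y$.
\end{thm}

In particular, $\int_Ye^{-bv}\omega^n\leq C$ whenever $0\leq b\leq a$ and $\max v\geq0$.

\subsection{The Aubin--Yau theorem}

\begin{thm}[\cite{Aub78,Yau78}]\label{thm:AY}
If $[\alpha]$ is a K\"ahler class on $Y$, there is a unique smooth function $u_\alpha$ with
\begin{equation}\label{eq:AY}
\alpha+\ddc u_\alpha>0,\qquad
(\alpha+\ddc u_\alpha)^n=\Big(\int_Y\alpha^n\Big)\,e^{u_\alpha}\,\omega^n .
\end{equation}
\end{thm}

Integrating the equation gives
\begin{equation}\label{eq:mass}
\int_Ye^{u_\alpha}\omega^n=1,\qquad\text{and hence}\qquad\max_Yu_\alpha\geq0 .
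\end{equation}

\subsection{The Ohsawa--Takegoshi theorem}

We need only the following qualitative special case. A manifold is weakly pseudoconvex if it has a smooth psh exhaustion function.

\begin{thm}[{\cite[Theorem 1.1]{ZZ18}; see also \cite[Theorem 1.1]{Cao17}}]\label{thm:OT}
Let $X$ be a weakly pseudoconvex K\"ahler manifold. Let $f$ be a bounded holomorphic function on $X$ such that $Y=f^{-1}(0)$ is compact and $df$ does not vanish on $Y$. Let $L$ be a holomorphic line bundle on $X$ with a smooth metric of curvature form $\Theta$, and let $\varphi$ be $\Theta$-psh. If $s\in H^0(Y,(K_X+L)|_Y)$ satisfies
\[
\int_Y|s|^2e^{-\varphi}\,dV<\infty,
\]
where the norm and the volume form are smooth, then $s$ extends to an element of $H^0(X,K_X+L)$.
\end{thm}

\section{A quasi-psh weight with control of pluricanonical forms}\label{sec:weight}

Let $p:X\to\Delta$ be a proper holomorphic submersion with connected fibers of dimension $n\geq1$, and let $\omega$ be a K\"ahler form on $X$. Assume that every $K_{X_t}$ is nef. A subscript $t$ on a form denotes restriction to $X_t$. By Stokes' theorem, the integral over $X_t$ of a closed form on $X$ does not depend on $t$. We scale $\omega$ so that $\int_{X_t}\omega_t^n=1$.

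All local coordinates will have the form $(t,z^1,\dots,z^n)$ with $t=p$, and the indices $j,k,l$ run from $1$ to $n$. Wedge product with $dt$ identifies $K_{X_t}$ with $K_X|_{X_t}$. The formula
\[
|dz^1\wedge\dots\wedge dz^n\wedge dt|^2=\det(\omega_{j\bar k})^{-1}
\]
defines a smooth metric on $K_X$, with curvature form
\[
\theta=\ddc\log\det(\omega_{j\bar k}).
\]
Pluricanonical forms are measured with the powers of this metric. The aim of this section is the following result.

\begin{thm}\label{thm:weight}
There is a $\theta$-psh function $\Phi$ on $X$, not identically $-\infty$ on any fiber, such that
\[
\int_{X_t}|s|^2e^{-(m-1)\Phi}\,\omega_t^n<\infty
\]
for all $t\in\Delta$, $m\geq1$ and $s\in H^0(X_t,mK_{X_t})$.
\end{thm}

For $0<\eta\leq1$ the class $[\theta_t+\eta\omega_t]$ is K\"ahler, because $[\theta_t]=2\pi c_1(K_{X_t})$ is nef. Applying Theorem \ref{thm:AY} to each $(X_t,\omega_t)$, we define a function $\phi_\eta$ on $X$ by
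\[
\phi_\eta|_{X_t}=u_{\theta_t+\eta\omega_t}.
\]
This function is smooth on $X$. Indeed, in a local $C^\infty$ trivialization of $p$, equation \eqref{eq:AY} depends smoothly on $t$. The linearization of its logarithm at a solution is the Laplacian of a K\"ahler metric minus the identity, which is invertible on H\"older spaces. So the implicit function theorem and the uniqueness of the solution give smoothness.

\begin{lem}[Schumacher, P\u aun]\label{lem:positive}
The form $\rho=\theta+\eta\omega+\ddc\phi_\eta$ is positive on $X$.
\end{lem}

\begin{proof}
In coordinates, \eqref{eq:AY} reads $\det(\rho_{j\bar k})=Ve^{\phi_\eta}\det(\omega_{j\bar k})$, where the number $V=\int_{X_t}(\theta_t+\eta\omega_t)^n$ does not depend on $t$. Hence, on the total space,
\begin{equation}\label{eq:ricci}
\ddc\log\det(\rho_{j\bar k})=\rho-\eta\omega .
\end{equation}

Fix a fiber, say $X_0$, and regard $\rho$ as a Hermitian form. It is positive on the vectors tangent to the compact manifold $X_0$. Therefore $\rho(\xi,\xi)$ attains a minimum on the set of all $(1,0)$-vectors $\xi$ based at points of $X_0$ with $dt(\xi)=1$. It suffices to show that this minimum is positive.

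Choose coordinates centered at the base point $x$ of a minimizing vector, such that this vector is $\partial_t$. A substitution $z^l\mapsto z^l+t\sum_jb^l_jz^j$, with constants $b^l_j$, replaces $\partial_t$ along $X_0$ by $\partial_t+\sum_{j,l}b^l_jz^j\partial_l$. So it preserves the vector $\partial_t$ at $x$, and it adds $\sum_lb^l_j\rho_{l\bar k}(x)$ to $\partial_j\rho_{t\bar k}(x)$. As the matrix $(\rho_{l\bar k})$ is invertible, we can arrange that $\partial_j\rho_{t\bar k}(x)=0$ for all $j,k$. Since $\rho$ is closed, we then have
\[
\partial_t\rho_{j\bar k}(x)=\partial_j\rho_{t\bar k}(x)=0,\qquad
\partial_t\partial_{\bar t}\rho_{j\bar k}=\partial_j\partial_{\bar k}\rho_{t\bar t}.
\]
Thus, with $(\rho^{\bar kj})$ the inverse of $(\rho_{j\bar k})$, the $t\bar t$-component of \eqref{eq:ricci} at $x$ is
\[
\rho_{t\bar t}-\eta\,\omega_{t\bar t}=\sum_{j,k}\rho^{\bar kj}\,\partial_j\partial_{\bar k}\rho_{t\bar t}.
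\]
The right side is nonnegative, because $\rho_{t\bar t}=\rho(\partial_t,\partial_t)$ restricted to $X_0$ has a local minimum at $x$. Hence $\rho_{t\bar t}(x)\geq\eta\,\omega_{t\bar t}(x)>0$.
\end{proof}

The next lemma takes the place of the uniform estimate.

\begin{lem}\label{lem:compare}
Let $(Y,\omega)$ and $\alpha$ be as in Theorem \ref{thm:AY}. Let $\psi:Y\to[-\infty,0]$ be continuous and not identically $-\infty$. Suppose that, on the open set where it is finite, $\psi$ is smooth and $\alpha+\ddc\psi\geq0$. Then, for $0<\eps<1$,
\[
u_\alpha\geq u_{\eps\alpha}+\psi+n\log\eps .
\]
\end{lem}

\begin{proof}
The function $g=u_{\eps\alpha}+(1-\eps)\psi-u_\alpha$ attains its maximum at a point $y$ where $\psi$ is finite. At $y$ we have $\ddc g\leq0$, so
\[
\alpha+\ddc u_\alpha\ \geq\ (\eps\alpha+\ddc u_{\eps\alpha})+(1-\eps)(\alpha+\ddc\psi)\ \geq\ \eps\alpha+\ddc u_{\eps\alpha}\ >\ 0 .
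\]
Take $n$-th powers and use \eqref{eq:AY} for $\alpha$ and for $\eps\alpha$. The factor $\int_Y\alpha^n$ cancels, leaving $e^{u_\alpha(y)}\geq\eps^ne^{u_{\eps\alpha}(y)}$. Since $\psi\leq0$, we get on all of $Y$
\[
u_{\eps\alpha}+\psi-u_\alpha\ \leq\ g\ \leq\ g(y)\ \leq\ u_{\eps\alpha}(y)-u_\alpha(y)\ \leq\ -n\log\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
\emph{Construction of $\Phi$.} On a small coordinate ball write $\theta+\omega=\ddc q$, with $q$ smooth up to the boundary. By Lemma \ref{lem:positive}, $\phi_\eta+q$ is psh, and hence so is $e^{\phi_\eta+q}$. By \eqref{eq:mass} and Fubini's theorem, the integral of $e^{\phi_\eta+q}$ over the ball is bounded independently of $\eta$. The mean value inequality now shows that the functions $\phi_\eta$ are locally uniformly bounded above on $X$. Consequently
\[
\Phi_N=\Big(\sup_{0<\eta\leq1/N}\phi_\eta\Big)^*
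\]
is $(\theta+\omega/N)$-psh for each integer $N\geq1$, and $\Phi_N$ decreases to a function $\Phi$. We have $\int_{X_t}e^{\Phi_N}\omega_t^n\geq1$ by \eqref{eq:mass}, so $\int_{X_t}e^{\Phi}\omega_t^n\geq1$ by dominated convergence. Thus $\Phi$ is not identically $-\infty$ on any fiber. It is $(\theta+\omega/N)$-psh for every $N$, and therefore $\theta$-psh.

\emph{Integrability.} Fix $t$, $m$ and $s$. We may assume that $s\neq0$ and $|s|\leq1$. Let $a$ and $C$ be the constants of Theorem \ref{thm:tian} for $(X_t,\omega_t)$. Choose $A>0$, and then $0<\eps<1$, such that
\[
\theta_t+\omega_t\leq A\omega_t,\qquad (m-1)\eps A\leq a .
\]
These choices do not involve $\eta$. The function $\psi=\frac1m\log|s|^2$ is nonpositive and satisfies $\theta_t+\ddc\psi=0$ away from the zeros of $s$. So Lemma \ref{lem:compare} applies on $X_t$ with $\alpha=\theta_t+\eta\omega_t$, and it gives
\[
|s|^2e^{-(m-1)\phi_\eta}\ \leq\ \eps^{-n(m-1)}\,|s|^{2/m}\,e^{-(m-1)u_{\eps\alpha}}\ \leq\ \eps^{-n(m-1)}\,e^{-(m-1)u_{\eps\alpha}} .
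\]
Since $\alpha\leq A\omega_t$, the smooth function $v=u_{\eps\alpha}/(\eps A)$ is $\omega_t$-psh, and $\max v\geq0$ by \eqref{eq:mass}. Theorem \ref{thm:tian}, with exponent $b=(m-1)\eps A$, therefore yields
\[
\int_{X_t}|s|^2e^{-(m-1)\phi_\eta}\,\omega_t^n\ \leq\ \eps^{-n(m-1)}\,C\qquad(0<\eta\leq1).
\]
The same bound holds with $\Phi_N\geq\phi_{1/N}$ in place of $\phi_\eta$, and then with $\Phi$ by monotone convergence.
\end{proof}

\begin{rem}
The earlier proofs show that the limiting weight has minimal singularities on the fiber. We do not recover this finer property, and the extension theorem does not require it.
\end{rem}

\section{Invariance of plurigenera for K\"ahler families}

\begin{thm}\label{thm:main}
Let $X$ be a K\"ahler manifold, and let $p:X\to\Delta$ be a proper holomorphic submersion all of whose fibers have nef canonical bundle. Identify $K_{X_t}$ with $K_X|_{X_t}$ by means of $dt$. Then, for all $m\geq1$ and $t_0\in\Delta$, each $s\in H^0(X_{t_0},mK_{X_{t_0}})$ is the restriction of a section in $H^0(X,mK_X)$. Moreover, $t\mapsto P_m(X_t)$ is constant.
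\end{thm}

\begin{proof}
By Ehresmann's theorem, $X$ is diffeomorphic to $X_0\times\Delta$ over $\Delta$. Treating its finitely many components separately, we may assume that the fibers are connected. If they are points there is nothing to prove, so we are in the setting of Section \ref{sec:weight}.

Since $p$ is proper, $-\log(1-|p|^2)$ is a smooth psh exhaustion of $X$. Apply Theorem \ref{thm:OT} with
\[
f=p-t_0,\qquad L=(m-1)K_X,\qquad\Theta=(m-1)\theta,\qquad\varphi=(m-1)\Phi,
\]
where $\Phi$ is given by Theorem \ref{thm:weight}, and $\varphi=0$ if $m=1$. The integrability hypothesis is the conclusion of Theorem \ref{thm:weight}. Hence $s$ extends to a section of $K_X+L=mK_X$ over all of $X$.

Finally, extend a basis of $H^0(X_{t_0},mK_{X_{t_0}})$ to sections $S_1,\dots,S_r$ over $X$. The Gram determinant $\det\big(\int_{X_t}\langle S_\mu,S_\nu\rangle\,\omega_t^n\big)$ is continuous in $t$ and nonzero at $t_0$. So $P_m(X_t)\geq P_m(X_{t_0})$ for $t$ near $t_0$. The opposite inequality near $t_0$ is the usual upper semicontinuity of $h^0$ in a smooth proper family. Thus $P_m(X_t)$ is locally constant on $\Delta$, and therefore constant.
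\end{proof}

\begin{thebibliography}{DNWZ26}

\bibitem[Aub78]{Aub78} T. Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) \textbf{102} (1978), 63--95.

\bibitem[BEGZ10]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

\bibitem[Cao17]{Cao17} J. Cao, \emph{Ohsawa--Takegoshi extension theorem for compact K\"ahler manifolds and applications}, in: Complex and Symplectic Geometry, Springer INdAM Ser. \textbf{21}, 2017, 19--38.

\bibitem[CP20]{CP20} J. Cao and M. P\u aun, \emph{On extension of pluricanonical forms defined on the central fiber of a K\"ahler family}, preprint, 2020.

\bibitem[CRW26]{CRW} J. Chen, S. Rao and K. Wang, \emph{Matsumura's extension problem for pluricanonical forms in K\"ahler families I: the smooth and essentially Moishezon cases}, arXiv:2609.40040.

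\bibitem[CC21]{CC} X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. \textbf{34} (2021), 909--936.

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem[DNWZ26]{DNWZ} F. Deng, J. Ning, Z. Wang and X. Zhou, \emph{Invariance of plurigenera for K\"ahler families with nef canonical bundles}, arXiv:2609.37804.

\bibitem[DGG23]{DGG} E. Di Nezza, V. Guedj and H. Guenancia, \emph{Families of singular K\"ahler--Einstein metrics}, J. Eur. Math. Soc. \textbf{25} (2023), 2697--2762.

\bibitem[GL21]{GL25} V. Guedj and C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 1: uniform estimates on K\"ahler manifolds}, arXiv:2106.04273.

\bibitem[GL23]{GL23} V. Guedj and C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 3: solving Monge--Amp\`ere equations on Hermitian manifolds}, J. Reine Angew. Math. \textbf{800} (2023), 259--298.

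\bibitem[GPT23]{GPT} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge--Amp\`ere equations}, Ann. of Math. (2) \textbf{198} (2023), 393--418.

\bibitem[GPTW21]{GPTW} B. Guo, D. H. Phong, F. Tong and C. Wang, \emph{On $L^\infty$ estimates for Monge--Amp\`ere and Hessian equations on nef classes}, arXiv:2111.14186.

\bibitem[HL26]{HL} Z. Hu and K. Liu, \emph{Invariance of log plurigenera in families of compact K\"ahler manifolds}, arXiv:2611.34933.

\bibitem[Lev83]{Lev83} M. Levine, \emph{Pluri-canonical divisors on K\"ahler manifolds}, Invent. Math. \textbf{74} (1983), 293--303.

\bibitem[LPWZ26]{LPWZ} Y. Li, M. P\u aun, Z. Wang and X. Zhou, \emph{Psh variation of singular K\"ahler--Einstein metrics and invariance of plurigenera for smooth K\"ahler families}, arXiv:2610.07826.

\bibitem[LW26]{LW} K. Liu and X. Wan, \emph{Invariance of logarithmic plurigenera and adjoint volumes in K\"ahler families}, arXiv:2610.26519.

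\bibitem[P\u au07]{Pau07} M. P\u aun, \emph{Siu's invariance of plurigenera: a one-tower proof}, J. Differential Geom. \textbf{76} (2007), 485--493.

\bibitem[P\u au17]{Pau17} M. P\u aun, \emph{Relative adjoint transcendental classes and Albanese map of compact K\"ahler manifolds with nef Ricci curvature}, Adv. Stud. Pure Math. \textbf{74} (2017), 335--356.

\bibitem[Sch12]{Sch12} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. \textbf{190} (2012), 1--56.

\bibitem[Siu98]{Siu98} Y.-T. Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998), 661--673.

\bibitem[Siu02]{Siu02} Y.-T. Siu, \emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, in: Complex Geometry (G\"ottingen, 2000), Springer, 2002, 223--277.

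\bibitem[Tia87]{Tia87} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem[Tsu88]{Tsu88} H. Tsuji, \emph{Existence and degeneration of K\"ahler--Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. \textbf{281} (1988), 123--133.

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\bibitem[ZZ18]{ZZ18} X. Zhou and L. Zhu, \emph{An optimal $L^2$ extension theorem on weakly pseudoconvex K\"ahler manifolds}, J. Differential Geom. \textbf{110} (2018), 135--186.

\end{thebibliography}

\end{document}
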